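# Hodge–de Rham degeneration in equivariant noncommutative geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive group act on a smooth dg algebra $R$ in characteristic zero, and suppose that the category of equivariant perfect modules is proper. We show that its noncommutative Hodge–de Rham spectral sequence degenerates whenever $H^*(R)$ is finite over a finitely generated subalgebra of $HH^*(R)$. The algebra $R$ need not be proper, bounded, or of geometric origin. This extends both Kaledin's theorem and the degeneration theorem of Halpern-Leistner and Pomerleano for quotient stacks. We also show by an example that finite generation of the subalgebra cannot be omitted. Together the two results settle the question of Halpern-Leistner and Pomerleano on noncommutative equivariant geometry.

The Hochschild homology of a dg category $\mathcal A$ is the first page of a spectral sequence for its periodic cyclic homology, called the noncommutative Hodge–de Rham sequence. Kaledin [Ka] proved that it degenerates when $\mathcal A$ is smooth and proper over a field $k$ of characteristic zero.

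Equivariant categories are rarely smooth. Nevertheless, Halpern-Leistner and Pomerleano [HLP, Theorem A] proved degeneration for $\operatorname{Perf}(X/G)$ when $G$ is reductive and $X$ is a smooth $G$-quasi-projective variety with a complete Kirwan–Ness (KN) stratification. Their proof cuts the category into pieces coming from smooth projective varieties, so it depends on the geometry of $X$. In this paper we replace $X$ by a noncommutative space.

### Degeneration for equivariant dg categories

If $\mathcal A$ is a module over $\operatorname{Perf}(BG)$, the role of $\operatorname{Perf}(X)$ is played by $\mathcal A\otimes_{\operatorname{Perf}(BG)}k$. Recall that $\mathcal A$ is *proper* if each of its Hom complexes has finite-dimensional total cohomology.

**Theorem A** (See Theorems 2.1 and 3.1). *Let $G$ be a reductive group over a field $k$ of characteristic zero. Let $\mathcal A$ be a proper dg category with an action of $\operatorname{Perf}(BG)$, such that $\mathcal A\otimes_{\operatorname{Perf}(BG)}k\simeq\operatorname{Perf}(R)$ for a dg algebra $R$. Assume that*

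1. *$R$ is smooth, and*
2. *$H^*(R)$ is a finite module over a finitely generated graded subalgebra of $HH^*(R)$.*

*Then $HH_*(\mathcal A)$ is finite over the representation ring $\operatorname{Rep}(G)\otimes k$, and the noncommutative Hodge–de Rham sequence of $\mathcal A$ degenerates on the first page.*

*Remark.* For trivial $G$ this is Kaledin's theorem, and Remark 3.5 explains how it recovers [HLP, Theorem A]. The other closely related work is that of Kubrak and Prikhodko [KP]. They prove degeneration of the *commutative* Hodge–de Rham sequence for a large class of stacks by reduction modulo $p$, extending a theorem of Teleman [Te].

*Example.* The theorem applies to any homologically smooth $G$-algebra $R$ which is finite over a finitely generated center and has $\dim R^G<\infty$. It also applies to perfect complexes on $X/G$ twisted by an equivariant Azumaya algebra, if $X$ is smooth and proper over an affine variety and $\dim\Gamma(X,\mathcal O_X)^G<\infty$.

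*Example.* Let $Y$ be a smooth affine $G$-variety, and let $X\subset Y$ be a complete intersection cut out by an equivariant map to a representation. The category $D^b\mathrm{Coh}(X)$ is smooth [Lun]. Its Ext groups are usually unbounded, but they are finite over the ring of cohomology operators [Gu], which acts through Hochschild cohomology. So degeneration holds for $D^b\mathrm{Coh}(X/G)$ whenever this category is proper. The conditions on weights and vanishing loci in [HLP, Amplification 1.25] are not needed here.

### The role of finite generation

Halpern-Leistner and Pomerleano ask [HLP, Question 0.2] whether degeneration holds for proper $\mathcal A$ when $R$ is homotopically finitely presented and $H^*(R)$ is bounded and finite over $HH^0(R)$. Their example $B\mathbb G_a$ shows that $G$ should be taken reductive. By Theorem A the answer is then yes as soon as $HH^0(R)$, or just its image in $H^0(R)$, is a finitely generated algebra. Without this condition the answer is no.

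**Theorem B** (See Theorem 4.1). *For $G=SL_2$ there is a proper $\operatorname{Perf}(BG)$-module $\mathcal A$ whose Hodge–de Rham sequence does not degenerate, although $R$ is homotopically finitely presented and $H^*(R)$ is bounded and finite over $HH^0(R)$.*

### The method

We follow Mathew's proof [Ma] of Kaledin's theorem, which compares Hochschild and periodic cyclic homology in characteristic $p$ through the Frobenius of $\mathrm{THH}$. That proof uses dualizability, which fails here. There are three steps.

In Section 1 we extend Toën's spreading out theorem [To] to equivariant algebras which are finite over a polynomial ring. In Section 2 we deduce finiteness over $\operatorname{Rep}(G)$ from the invariant theory of an inertia variety. In Section 3 we compute the Frobenius for $\operatorname{Perf}(BG)$ with coefficients, using good filtrations, and transfer the result to $\mathcal A$ by resolving the diagonal. When $R$ is unbounded the Frobenius involves a completion, which we remove by a Koszul construction.

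Dévissage in the coefficient bimodule comes from [LT, La]. The idea of comparing with the sphere spectrum after inverting an integer comes from [KKM].

### Further questions

We do not extend the pure Hodge structures of [HLP] to this generality, and we do not treat their $k(\!(\beta)\!)$-linear degeneration property. We also do not know whether hypothesis (2) is needed when $G$ is a torus and $R$ is homotopically finitely presented.

### Context

Functors are derived, and dg categories are regarded as idempotent complete stable $\infty$-categories. We write $\pi_i=H^{-i}$ and $R^e=R\otimes R^{op}$. The thick subcategory generated by $N$ is $\langle N\rangle$. An algebra is *smooth* if it is compact as a bimodule, and *homotopically finitely presented* if it is compact as an algebra. Reductive groups need not be connected.

For a module $X$ over a commutative ring spectrum $\mathbf B$ and elements $b_1,\dots,b_s\in\pi_*\mathbf B$, we put
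$$X/\!\!/b=X\otimes_{\mathbf B}\operatorname{cofib}(b_1)\otimes_{\mathbf B}\cdots\otimes_{\mathbf B}\operatorname{cofib}(b_s).$$

## 1. Integral models of equivariant algebras

In this section we present the category of Theorem A by an algebra in representations of $GL_n$, and we descend that algebra to a finitely generated ring.

### 1.1. Recollections on good filtrations

Let $G=GL_n$. For a commutative ring $S$, put
$$\mathcal P_S=\operatorname{Perf}(BG_{\mathbb Z})\otimes S,\qquad \mathcal V_S=\operatorname{Ind}\mathcal P_S,\qquad \Gamma=\operatorname{Hom}_{\mathcal V_S}(S,-).$$
The symmetric monoidal category $\mathcal V_S$ is generated by the *lattices*, meaning the representations of $G_{\mathbb Z}$ on finite free abelian groups. These objects are compact and dualizable. For $S=k$ we obtain the usual derived category of representations.

Let $\Delta_\lambda$ and $\nabla_\lambda$ be the Weyl and dual Weyl modules. A representation over $\mathbb Z[1/m]$ is *good* if it is the union of a chain $0=N_0\subset N_1\subset\cdots$ whose successive quotients are dual Weyl modules. We regard it as the ind-object $\operatorname{colim}N_i$, and we also call its base changes good. We use the following facts [Ja, II.4 and II.B].

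- **(G1)** If $N$ is good, then $\operatorname{Hom}(\Delta_\lambda,N)$ is flat and concentrated in degree $0$. In particular $\Gamma(N)=N^G$, and this commutes with base change.
- **(G2)** Tensor products of good modules are good. A flat quotient of a good module by a good submodule is good.
- **(G3)** The $G\times G$-module $\mathcal O(G)$ is the union of a chain with successive quotients $\nabla_\lambda\boxtimes\Delta_\lambda^*$. In particular it is good for the conjugation action.

Every lattice becomes a direct sum of dual Weyl modules after inverting an integer. If all exterior powers of a lattice are good over $\mathbb Z[1/m]$, then so are all its symmetric powers. This follows by induction from (G2) and the Koszul complex.

### 1.2. A central polynomial ring

**Proposition 1.1.** *In proving Theorem A, we may assume that $k$ is algebraically closed, that $G=GL_n$, and that the following hold.*

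1. *$R$ is a smooth algebra in $\mathcal V_k$, and $\mathcal A$ is its category of compact left modules.*
2. *There is a finite-dimensional graded representation $V$, concentrated in even degrees, and an algebra map $P=\operatorname{Sym}V\to\underline{\operatorname{End}}_{R^e}(R)$ in $\mathcal V_k$ which makes $R$ a compact $P$-module.*

*Proof.* Extension of scalars preserves the hypotheses and reflects the conclusions, so we take $k=\bar k$.

The category $\operatorname{Ind}\operatorname{Perf}(R)$ is that of $\mathcal O(G)$-modules in $\operatorname{Ind}\mathcal A$. So the functor to it from $\operatorname{Ind}\mathcal A$ is conservative, and the image of $\mathcal A$ generates. Choose $E\in\mathcal A$ whose image is a generator. Then $\underline{\operatorname{Hom}}(E,-):\operatorname{Ind}\mathcal A\to\mathrm{QC}(BG)$ is conservative, preserves colimits, and is $\mathrm{QC}(BG)$-linear. It therefore identifies $\operatorname{Ind}\mathcal A$ with modules over an algebra in $\mathrm{QC}(BG)$, whose underlying algebra is Morita equivalent to $R$. Both hypotheses of Theorem A are Morita invariant, the second because the subalgebra is Noetherian. So we may call this equivariant algebra $R$.

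An equivariant module $N$ which is perfect after forgetting the action is compact. Indeed, any $N'$ is a natural retract of $N'\otimes\mathcal O(G)$, and equivariant maps $N\to N'\otimes\mathcal O(G)$ are the same as nonequivariant maps $N\to N'$. Hence $R$ is equivariantly smooth, and $\underline{\operatorname{End}}_{R^e}(R)$ has cohomology $HH^*(R)$. In particular $G$ acts rationally on $HH^*(R)$. Passing to the even part of the subalgebra in hypothesis (2) and enlarging it, we get a finitely generated $G$-stable subalgebra $Z\subset HH^{\rm even}(R)$ over which $H^*(R)$ is finite.

Next embed $G$ in $GL_n$. The map $f:BG\to BGL_n$ is affine, with fiber the smooth affine variety $GL_n/G$. Put $O=f_*k$ and $R'=f_*R$. Then $R$ and $R'$ have the same category of equivariant modules. The algebra $R'$ is compact over $R'\otimes_OR'^{op}$, which is compact over $R'^e$ because $O$ is smooth. So $R'$ is smooth. The algebra $f_*Z=(\mathcal O(GL_n)\otimes Z)^G$ maps to $HH^*(R')$. By Hilbert's theorem it is finitely generated and $H^*(R')$ is finite over it. We may thus take $G=GL_n$.

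Finally, choose a strict model of $R$, and let $C$ be its Hochschild cochain complex formed in complexes of representations. With the cup product, $C$ is a model of $\underline{\operatorname{End}}_{R^e}(R)$. Choose a finite-dimensional $G$-stable graded space of even cocycles $V\subset C$ whose classes generate $Z$.

The brace operations make the bar construction of $C$ a dg bialgebra [GV], in which $V[1]$ consists of primitive cycles. Symmetrized multiplication is therefore an equivariant map of dg coalgebras $\operatorname{Sym}^c(V[1])\to\operatorname{Bar}(C)$. Its adjoint is an algebra map to $C$ from the cobar construction of $\operatorname{Sym}^c(V[1])$, which is the Koszul resolution of $P$.

The finite graded $P$-module $H^*(R)$ has a finite resolution by finitely generated equivariant projectives. Induction on its length shows that $R$ is compact over $P$. ∎

### 1.3. Spreading out

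**Definition 1.2.** Fix a graded lattice $V$ in even degrees and a lattice $W$. Fix $m$ such that $W$ and all exterior powers of the homogeneous parts of $V$ are good over $\mathbb Z[1/m]$. A *model* over a $\mathbb Z[1/m]$-algebra $S$ is an algebra $R_S$ in $\mathcal V_S$, with an action of $P_S=\operatorname{Sym}V_S$ on the bimodule $R_S$, such that

- **(M1)** $R_S\in\langle R_S\otimes W\otimes R_S\rangle$ as an $R_S$-bimodule;
- **(M2)** $R_S\in\langle P_S\otimes W\rangle$ as a $P_S$-module.

We write $\mathcal A_S$ for the category of compact left $R_S$-modules in $\mathcal V_S$. Models are preserved by any base change $S\to S'$, and $\mathcal A_{S'}=\mathcal A_S\otimes_SS'$.

**Proposition 1.3.** *The data of Proposition 1.1 come from a model over a finitely generated subring $S\subset k$.*

*Proof.* We adapt the argument of [To]; see also [KKM, §3]. For algebras $A,B$ in $\mathcal V_S$, let $\operatorname{Perf}(B)$ denote the compact $B$-modules. Let $\mathcal M(A,B)$ denote the $A\otimes B$-modules which are compact over $B$. The following four facts are proved as for ordinary dg algebras, because $\mathcal V_S$ is generated by compact dualizable objects.

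(a) $\operatorname{Perf}(B)$ commutes with filtered colimits in $B$. The category of compact algebras in $\mathcal V_S$ commutes with filtered colimits in $S$. In both cases compact objects are retracts of finite cell objects.

(b) $A$ is compact if and only if the groupoid of $\mathcal M(A,B)$ commutes with filtered colimits in $B$. This is because its fiber over $N\in\operatorname{Perf}(B)$ is the space of algebra maps $A\to\underline{\operatorname{End}}_B(N)$.

(c) If $A$ is smooth, then $\mathcal M(A,B)\subset\operatorname{Perf}(A\otimes B)$. To see this, write $N=A\otimes_AN$ and resolve the diagonal.

(d) A compact algebra is smooth, because the fiber of $A\otimes A\to A$ corepresents derivations.

These facts imply the following statement.

> $(*)$ Let $A$ be compact, let $B=\operatorname{colim}B_i$ be a filtered colimit, and let $N_i\in\operatorname{Perf}(A\otimes B_i)$. If the base change $N$ of $N_i$ to $B$ is compact over $B$, then its base change $N_j$ is compact over $B_j$ for some $j$.

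Indeed, by (b), $N$ comes from some $N'_j\in\mathcal M(A,B_j)$. This is a compact $A\otimes B_j$-module by (c) and (d). By (a) it is isomorphic to $N_j$ after increasing $j$.

Choose a lattice in $V$. The Koszul resolution builds $P_S$ from the finitely many cells $\Lambda^iV_S[i-1]$. So $P_S$ is compact, and hence smooth.

We claim that $R$ is a compact algebra in $\mathcal V_k$. By (a) and (c), the functor $\operatorname{colim}\mathcal M(R,B_i)\to\mathcal M(R,B)$ is fully faithful, and every $N$ in its target comes from some $N_i\in\operatorname{Perf}(R\otimes B_i)$. Since $R$ is compact over $P$, restriction along $P\to R$ makes $N_i$ a compact $P\otimes B_i$-module. Applying $(*)$ with $A=P$ shows that $N_j\in\mathcal M(R,B_j)$ for some $j$. The claim follows from (b).

By (a), $R$ now descends to a compact algebra $R_S$, which is smooth by (d). The formation of $\underline{\operatorname{End}}_{R_S^e}(R_S)$ therefore commutes with base change. Since $P_S$ is compact, its action descends after enlarging $S$.

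Then $R_S$ is an $R_S\otimes P_S$-module which is compact over $R_S$. By (c) it is compact over $R_S\otimes P_S$. Apply $(*)$ with $A=R_S$ and with the algebras $P_{S'}$, for finitely generated $S\subset S'\subset k$, as the $B_i$. This shows that $R_S$ is compact over $P_S$ after enlarging $S$ again.

The two compactness statements give (M1) and (M2) for some lattice $W$. It remains to invert an integer $m$. ∎

## 2. Finiteness of Hochschild homology

We keep the notation of Proposition 1.1 and fix a model. The goal of this section is the first assertion of Theorem A.

**Theorem 2.1.** *$HH_*(\mathcal A)$ is a finite module over $\operatorname{Rep}(G)\otimes k=\mathcal O(G)^G$.*

### 2.1. Hochschild invariants with coefficients

A *pair* $(\mathcal C;M)$ is a small stable category together with a bimodule, or equivalently a colimit preserving endofunctor of $\operatorname{Ind}\mathcal C$. The spectrum
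$$\mathrm{THH}^{(j)}(\mathcal C;M)=\mathrm{THH}(\mathcal C;M^{\circ j})$$
is the cyclic bar construction with $j$ insertions of $M$. It carries an action of $C_j$, and it is lax symmetric monoidal in the pair. For $S$-linear pairs we have $HH(\mathcal C/S;M)=\mathrm{THH}(\mathcal C;M)\otimes_{\mathrm{THH}(S)}S$.

We use the *trace property* [BM, §6], [KMN, Theorem E] in the following form. Let $F:\operatorname{Ind}\mathcal C\to\operatorname{Ind}\mathcal D$ and $F':\operatorname{Ind}\mathcal D\to\operatorname{Ind}\mathcal C$ preserve colimits, and let $F$ preserve compact objects. Then the map of pairs $(\mathcal C;F'F)\to(\mathcal D;FF')$ given by $F$ induces an equivalence on every $\mathrm{THH}^{(j)}$.

An object $N\in\mathcal V_S$ gives a pair $(\mathcal P_S;N)$ through the functor $N\otimes-$. An $R_S$-bimodule $M$ in $\mathcal V_S$ gives a pair $(\mathcal A_S;M)$ through $M\otimes_{R_S}-$. Tensor product makes $(\mathcal P_S;P_S)$ a commutative algebra in pairs. The ring $P_S$ acts on $M=M\otimes_{R_S}R_S$ through the second factor. So $(\mathcal A_S;M)$ is a module over $(\mathcal P_S;P_S)$, functorially in $M$.

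**Lemma 2.2.** *Let $\mathfrak F$ be a functor from $(\mathcal P_S;P_S)$-module pairs to a stable category. Suppose that it is exact in the bimodule, and that it inverts every map inducing equivalences on all $\mathrm{THH}^{(j)}$. Then*
$$\mathfrak F(\mathcal A_S;R_S)\in\big\langle\mathfrak F(\mathcal P_S;P_S\otimes W\otimes W)\big\rangle.$$

*Proof.* By (M1), the left side lies in $\langle\mathfrak F(\mathcal A_S;R_S\otimes W\otimes R_S)\rangle$. Apply the trace property to $F=R_S\otimes-$ and $F'=(W\otimes R_S)\otimes_{R_S}-$. It gives a map of module pairs
$$(\mathcal P_S;W\otimes R_S)\to(\mathcal A_S;R_S\otimes W\otimes R_S)$$
which $\mathfrak F$ inverts. Now use (M2). ∎

The next formula is a noncommutative form of [HLP, Lemma 4.2]. For a bimodule $M$, let $\mathcal O(G)\otimes M$ denote the bimodule whose left action is twisted by the coaction $R_S\to\mathcal O(G)\otimes R_S$. The group acts on $\mathcal O(G)$ by conjugation. Put
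$$\mathcal H(M)=R_S\otimes_{R_S^e}(\mathcal O(G)\otimes M).$$

**Lemma 2.3.**

1. *There is an equivalence $HH(\mathcal A_S/S;M)\simeq\Gamma(\mathcal H(M))$, natural in $(R_S,M)$ and compatible with tensor products. In particular $HH(\mathcal P_S/S;N)\simeq\Gamma(\mathcal O(G)\otimes N)$.*
2. *The endofunctor $N\otimes-$ of $\mathcal V_S$ is the colimit of a sequence $0=M_0\to M_1\to\cdots$ whose successive cofibers are the functors $(N\otimes\nabla_\lambda)\otimes_S\operatorname{Hom}(\Delta_\lambda,-)$.*

*Proof.* Let $\mu:\mathcal V_S\otimes_S\mathcal V_S\to\mathcal V_S$ be restriction to the diagonal of $G\times G$, and let $\mu^R$ be its right adjoint. Frobenius reciprocity gives $\mu^R(S)=\mathcal O(G)$. By the projection formula, $\mu^R(N)=(N\boxtimes S)\otimes\mathcal O(G)$.

The dual of the category of left $R_S$-modules is the category of right $R_S$-modules, with pairing $\Gamma(-\otimes_{R_S}-)$. Thus colimit preserving $S$-linear endofunctors correspond to $R_S\boxtimes R_S^{op}$-modules $\mathcal K$, and the trace of $\mathcal K$ is $\Gamma(R_S\otimes_{R_S^e}\mu\mathcal K)$. By adjunction, the kernel of $M\otimes_{R_S}-$ is $\mu^RM$. Since $\mu\mu^RM=\mathcal O(G)\otimes M$, this gives (1). Taking $R_S=S$ and applying (G3) gives (2). ∎

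Under (1), the class of a representation in $HH_0(\mathcal P_S/S)=\mathcal O(G)^G$ is its character. By (G1)–(G3), the graded ring $HH_*(\mathcal P_S/S;P_S)$ is
$$B_S=(\mathcal O(G)\otimes P_S)^G.$$
By Seshadri's theorem [Se, Theorem 2] over $\mathbb Z[1/m]$, this is a finitely generated $S$-algebra, and $(\mathcal O(G)\otimes P_S\otimes W\otimes W)^G$ is a finite module over it. Lemma 2.2 now gives the following.

**Corollary 2.4.** *If $S$ is Noetherian, then $HH_*(\mathcal A_S/S)$ is a finite $B_S$-module.* ∎

### 2.2. Invariants of the inertia variety

We now work over $k$.

**Lemma 2.5.** *Let $Y$ be a reduced affine $G$-scheme of finite type with $\dim\mathcal O(Y)^G<\infty$. Give $I=\{(g,y)\in G\times Y:gy=y\}$ its reduced structure. Then $\mathcal O(I)^G$ is finite over $\mathcal O(G)^G$.*

*Proof.* Embed $Y$ in a representation, and let $T\subset G$ be a maximal torus. Only finitely many subgroups $D\subset T$ occur as $T$-stabilizers of points of $Y$. We claim that the restriction map
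$$\mathcal O(I)^G\to\prod_D\mathcal O(D)\otimes\mathcal O(Y^D)^{Z_G(D)}$$
is injective.

Let $(g,y)\in I$, and let $g=su$ be the Jordan decomposition. Both $s$ and $u$ fix $y$. By Jacobson–Morozov, $u$ is the image of an upper triangular unipotent matrix under a map $SL_2\to Z_G(s)$. Let $\lambda$ be the diagonal cocharacter. Since $u$ fixes $y$, the $\lambda$-weights of $y$ are nonnegative. Hence $\lim_{t\to0}\lambda(t)\cdot(g,y)$ exists and has the form $(s,y_0)$. This point is conjugate to a point of some $D\times Y^D$, which proves the claim.

Luna's theorem [Lu] says that $\mathcal O(Y^D)^{N_G(D)}$ is finite over $\mathcal O(Y)^G$. Since $Z_G(D)$ has finite index in $N_G(D)$, each $\mathcal O(Y^D)^{Z_G(D)}$ is finite-dimensional. Each $\mathcal O(D)$ is a quotient of $\mathcal O(T)$, so it is finite over $\mathcal O(G)^G$. ∎

*Proof of Theorem 2.1.* Let $J$ be the kernel of $P\to H^*(R)$, and let $Y=\operatorname{Spec}(P/J)_{red}$. The space $H^*(R)^G$ is the cohomology of $\operatorname{End}_{\mathcal A}(R)$, so it is finite-dimensional. Thus Lemma 2.5 applies to $Y$.

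The functor $\mathcal H$ takes values in $\mathcal O(G)\otimes P$-modules, and $\mathcal H(R\otimes W\otimes R)\simeq\mathcal O(G)\otimes W\otimes R$. By (M1), $H^*\mathcal H(R)$ is finite over $\mathcal O(G)\otimes P$ and is killed by a power of $J$.

A class $z\in HH^*(R)$ acts on any bimodule from the left and from the right, and the two actions induce the same map on Hochschild homology. On $\mathcal O(G)\otimes R$ these actions are multiplication by $g\cdot z$ and by $z$, where $g$ is the universal point of $G$. So the functions $g\cdot z-z$, for $z\in V$, kill $H^*\mathcal H(R)$.

It follows that $H^*\mathcal H(R)$ is supported on $I$. The kernel of $B_k\to\mathcal O(I)^G$ therefore acts nilpotently on the finite $B_k$-module $HH_*(\mathcal A)=(\pi_*\mathcal H(R))^G$. Lemma 2.5 completes the proof. ∎

## 3. The Frobenius map and degeneration

In this section we prove the second assertion of Theorem A.

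**Theorem 3.1.** *The noncommutative Hodge–de Rham sequence of $\mathcal A$ degenerates on the first page.*

### 3.1. Recollections on the Frobenius

For a pair $(\mathcal C;M)$ and a prime $p$, there is a natural map
$$\varphi:\mathrm{THH}(\mathcal C;M)\to\mathrm{THH}^{(p)}(\mathcal C;M)^{tC_p}.$$
It is obtained by applying the Tate diagonal to each term of the cyclic bar construction; see [NS, III.2] and, for coefficients, [La, KMN]. It is lax symmetric monoidal because the Tate diagonal is. For the diagonal bimodule it is the cyclotomic Frobenius. Its target is exact in $M$, because the Tate construction kills the cross terms, which are induced [NS, III.1].

Let $\kappa$ be a finite field of characteristic $p$. We use three standard facts [NS, IV.4], [Ma, §2].

- **(F1)** $\pi_*\mathrm{THH}(\kappa)=\kappa[\sigma]$ with $\sigma\in\pi_2$, and $\varphi$ induces an equivalence $\mathrm{THH}(\kappa)[1/\sigma]\simeq\mathrm{THH}(\kappa)^{tC_p}$.
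- **(F2)** The class $\sigma$ lifts to $\pi_2\mathrm{THH}(\kappa)^{hS^1}$, and the canonical image of the lift in $\pi_2\mathrm{THH}(\kappa)^{tC_p}$ is zero.
- **(F3)** For a $\mathrm{THH}(\kappa)$-module $X$ with compatible $S^1$-action, $X^{tC_p}\simeq(X/\sigma)^{tS^1}$. Here $X/\sigma=X\otimes_{\mathrm{THH}(\kappa)}\kappa$.

For a $\kappa$-linear pair, put
$$L(\mathcal C;M)=\mathrm{THH}(\mathcal C;M)[1/\sigma],\qquad T(\mathcal C;M)=\mathrm{THH}^{(p)}(\mathcal C;M)^{tC_p}.$$
By (F1), the Frobenius induces a map $\varphi:L\to T$.

**Lemma 3.2.** *Consider $\mathrm{THH}(\kappa)$-modules with compatible $C_p$-action.*

1. *The Tate construction commutes with a filtered colimit $\operatorname{colim}Y_\alpha$ if the homotopy groups of the $Y_\alpha/\sigma$ are uniformly bounded above.*
2. *Suppose that $\pi_*(Y_m/\sigma)$ is concentrated in degree $m$, for each $m\in\mathbb Z$. Then the following natural maps are equivalences:*
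$$\Big(\bigoplus_mY_m\Big)^{tC_p}\longleftarrow\operatorname*{colim}_{a\to-\infty}\Big(\bigoplus_{m\ge a}Y_m\Big)^{tC_p}\longrightarrow\operatorname*{colim}_{a\to-\infty}\prod_{m\ge a}Y_m^{tC_p}.$$

*Proof.* By (F2), $Y^{tC_p}$ is a natural retract of $(Y/\sigma)^{tC_p}$. So we may replace every module by its reduction modulo $\sigma$.

Part (1) then holds because homotopy fixed points commute with uniformly bounded above filtered colimits. In (2), the part with $m<0$ is covered by (1). For $m\ge0$, the connectivities of the terms and of their homotopy orbits tend to infinity. So their sums are products, and both orbits and fixed points commute with these products. ∎

### 3.2. The Frobenius for equivariant categories

**Lemma 3.3.** *If $N\in\mathcal V_\kappa$ is good, then $\varphi:L(\mathcal P_\kappa;N)\to T(\mathcal P_\kappa;N)$ is an equivalence.*

*Proof.* Suppose first that $N$ is finite-dimensional, and take the sequence $M_a$ of Lemma 2.3(2). By the trace property, the Frobenius of a successive cofiber is that of the pair
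$$(\operatorname{Perf}\kappa;\ \operatorname{Hom}(\Delta_\lambda,N\otimes\nabla_\lambda)).$$
This is an equivalence by (F1) and exactness. Hence $\varphi$ is an equivalence for each $M_a$.

The complex $\mathrm{THH}^{(p)}(\mathcal P_\kappa;M_a)/\sigma$ has a finite filtration with quotients of the form
$$\bigotimes_{i\in\mathbb Z/p}\operatorname{Hom}(\Delta_{\lambda_i},N\otimes\nabla_{\lambda_{i+1}}).$$
By (G1) and (G2) it is concentrated in degree $0$. Lemma 3.2(1) lets us pass to the colimit over $a$.

A general good $N$ is the union of finite-dimensional good modules $N_a$. The complex $\mathrm{THH}^{(p)}(\mathcal P_\kappa;N_a)/\sigma=\Gamma(\mathcal O(G)\otimes N_a^{\otimes p})$ is concentrated in degree $0$, so Lemma 3.2(1) applies again. ∎

Put $\mathbf B_S=\mathrm{THH}(\mathcal P_S;P_S)$. The decomposition of $P_S$ by homotopical degree makes this a graded commutative ring spectrum. We call this extra grading the *weight*.

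**Proposition 3.4.** *Fix a model over $\kappa$. Let $b_1,\dots,b_s\in\pi_*\mathbf B_\kappa$ be homogeneous, each with weight equal to its degree. Suppose that the quotient of $B_\kappa$ by their images vanishes in all sufficiently large weights. Then*
$$\varphi:\mathrm{THH}(\mathcal A_\kappa)[1/\sigma]/\!\!/b\longrightarrow\mathrm{THH}(\mathcal A_\kappa)^{tC_p}/\!\!/b$$
*is an equivalence, where $\mathbf B_\kappa$ acts on the target through $\varphi$.*

*Proof.* Apply Lemma 2.2 to the cofiber of $L/\!\!/b\to T/\!\!/b$. This reduces the claim to the pair $(\mathcal P_\kappa;N)$ with $N=P_\kappa\otimes W\otimes W$.

Write $N=\bigoplus_iN_i[i]$, where each $N_i$ is good, and put $L_i=L(\mathcal P_\kappa;N_i[i])$. The grading of $N$ gives a decomposition $\mathrm{THH}^{(p)}(\mathcal P_\kappa;N)=\bigoplus_mY_m$. Here $Y_m$ is a sum over tuples $(i_1,\dots,i_p)$ with sum $m$. By Lemma 2.3 and (G1)–(G3), $\pi_*(Y_m/\sigma)$ is concentrated in degree $m$.

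The group $C_p$ permutes the nonconstant tuples freely. So $Y_m^{tC_p}=0$ if $p\nmid m$, while
$$Y_{pi}^{tC_p}=T(\mathcal P_\kappa;N_i[i])\simeq L_i$$
by Lemma 3.3. The maps of Lemma 3.2(2) are compatible with graded pairings. They therefore identify $\varphi$, as a map of $\mathbf B_\kappa$-modules, with the natural map
$$\bigoplus_iL_i\longrightarrow\operatorname*{colim}_{a\to-\infty}\prod_{i\ge a}L_i.$$
Both sides are exact functors of the graded module $(L_i)$. So it suffices to show that its Koszul quotient by $b$ vanishes in large weights.

Each weight piece of $\mathrm{THH}(\mathcal P_\kappa;N)/\!\!/b$ is bounded below, so it vanishes if it vanishes modulo $\sigma$. The reduction is $HH(\mathcal P_\kappa/\kappa;N)/\!\!/b$. Its homotopy is a finite $B_\kappa$-module killed by a power of each $b_j$. By hypothesis, such a module vanishes in large weights. ∎

### 3.3. The degeneration property

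*Proof of Theorem 3.1.* Suppose that the spectral sequence has a nonzero differential, and let $d$ be the first one. We regard $d$ as an endomorphism of $HH_*(\mathcal A)$.

*Step 1: reduction to a number field.* Choose a model over a finitely generated ring $S\subset k$. The module $HH_*(\mathcal A_S/S)$ is finite over $B_S$ by Corollary 2.4. By Theorem 2.1, its base change to $\operatorname{Frac}S$ is finite over $\operatorname{Rep}(G)\otimes\operatorname{Frac}S$.

After inverting an element of $S$, each of finitely many algebra generators of $B_S$ therefore satisfies, on this module, a monic equation over $\operatorname{Rep}(G)\otimes S$. So the module is finite over $\operatorname{Rep}(G)\otimes S$. By generic freeness we may also assume that it is free over $S$.

Hochschild homology and $d$ now commute with base change. Choose a maximal ideal of $S\otimes\mathbb Q$ at which some matrix coefficient of $d$ is nonzero. Its residue field is a number field $K$. Replace $S$ by its image in $K$, so that $S\otimes\mathbb Q=K$.

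*Step 2: reduction to a finite-dimensional complex.* We have $\operatorname{Rep}(G)=\mathbb Z[e_1,\dots,e_n,e_n^{-1}]$, where the $e_i$ are the exterior powers of the standard representation. Choose $y=dx\ne0$ in $HH_*(\mathcal A_K/K)$. Choose a maximal ideal $\mathfrak m\subset\operatorname{Rep}(G)\otimes K$ at which $y$ has nonzero localization.

For each $i$, some nonzero integer polynomial $f_i$ in $e_i$ lies in $\mathfrak m$. Replace the $f_i$ by powers, one at a time. By Krull's intersection theorem we can arrange that $y$ remains nonzero at $\mathfrak m$ after taking each successive cofiber.

An object of $\mathcal P_S$ defines a map of cyclotomic spectra from the sphere to $\mathrm{THH}(\mathcal P_S)$, and hence so does each $f_i$. Therefore
$$X_S=\mathrm{THH}(\mathcal A_S)/\!\!/f$$
inherits a circle action and a Frobenius. Put $M_S=X_S\otimes_{\mathrm{THH}(S)}S$, and use the same notation after base change.

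The homotopy of $M_K$ is finite over $\operatorname{Rep}(G)\otimes K$ and is killed by powers of the $f_i$. So it has finite dimension, say $r$. The Tate spectral sequence of $M_K$ does not degenerate, since otherwise naturality would force the image of $y=dx$ to be zero.

*Step 3: lifting classes.* Since $K$ is étale over $\mathbb Q$, we have $\mathrm{THH}(S)\otimes\mathbb Q=K$. It follows that
$$X_S\otimes\mathbb Q=M_K,\qquad \pi_*\mathbf B_S\otimes\mathbb Q=B_K.$$
Choose homogeneous algebra generators of $B_S$. After inverting an integer, those of positive weight lift to homogeneous elements $b_1,\dots,b_s\in\pi_*\mathbf B_S$.

An element of nonzero degree acts nilpotently on any finite-dimensional graded module. Replacing the $b_j$ by powers one at a time, we may assume that $b_j$ acts by zero on $\pi_*(M_K/\!\!/(b_1,\dots,b_{j-1}))$. Then $\pi_*(M_K/\!\!/b)$ has dimension $2^sr$.

Invert a further integer, so that $\pi_*M_S$ and $\pi_*(M_S/\!\!/b)$ are free over $S$ and a basis of the latter lifts to $\pi_*(X_S/\!\!/b)$. The lifts exist because the basis is finite and $X_S\to M_S$ is a rational equivalence.

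*Step 4: counting dimensions.* Choose a finite residue field $\kappa$ of $S$ at which the first nonzero differential of $M_S$ remains nonzero. For a $2$-periodic spectrum whose homotopy groups are $\kappa$-vector spaces, write $\operatorname{rk}=\dim\pi_0+\dim\pi_1$. By (F3) and the choice of $\kappa$,
$$\operatorname{rk}X_\kappa^{tC_p}=\operatorname{rk}M_\kappa^{tS^1}<r.$$

By Step 3, the map $\pi_*(X_\kappa/\!\!/b)\to\pi_*(M_\kappa/\!\!/b)$ is surjective, and its target has dimension $2^sr$. Since $M_\kappa=X_\kappa/\sigma$, surjectivity means that $\sigma$ acts injectively on $\pi_*(X_\kappa/\!\!/b)$. The lifts of a basis are therefore linearly independent over $\kappa[\sigma]$.

The elements $b_j$ satisfy the hypothesis of Proposition 3.4. Taking the Koszul quotient of that equivalence by $f$ gives the equality in
$$2^sr\ \le\ \operatorname{rk}\big(X_\kappa[1/\sigma]/\!\!/b\big)\ =\ \operatorname{rk}\big(X_\kappa^{tC_p}/\!\!/b\big)\ \le\ 2^s\operatorname{rk}X_\kappa^{tC_p}\ <\ 2^sr.$$
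The second inequality holds because each cofiber at most doubles the rank. This contradiction proves the theorem. ∎

**Remark 3.5.** Let $X$ be a smooth $G$-quasi-projective variety with a complete KN stratification, with $G$ reductive. By [HLP, Lemma 1.4], the mixed Hochschild complex of $X/G$ is a direct sum of those of smooth quotient stacks with projective good quotients. By the proof of [HLP, Lemma 1.18], each of these is the semistable locus in a quotient $\bar X/H$, with $\bar X$ smooth projective and $H$ reductive. By [HLP, Lemma 1.4] again, its mixed complex is a summand of that of $\bar X/H$. Theorem A applies to $\operatorname{Perf}(\bar X/H)$, so it implies [HLP, Theorem A].

## 4. A counterexample without finite generation

In this section $G=SL_2$, and we prove Theorem B in the following form.

**Theorem 4.1.** *There is a proper $\operatorname{Perf}(BG)$-module $\mathcal A$, with $\mathcal A\otimes_{\operatorname{Perf}(BG)}k\simeq\operatorname{Perf}(R)$, such that*

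1. *$R$ is homotopically finitely presented;*
2. *$H^*(R)$ is bounded and finite over $HH^0(R)$;*
3. *$\operatorname{Perf}(B\mathbb G_a)$ is a retract of $\mathcal A$.*

Degeneration passes to retracts and fails for $\operatorname{Perf}(B\mathbb G_a)$ [HLP, Example 1.24]. So it fails for $\mathcal A$.

We start from $B\mathbb G_a=(\mathbb A^2\setminus0)/G$. This is not itself an example, because $H^1(\mathbb A^2\setminus0,\mathcal O)$ is not finite over $HH^0$. We will use an auxiliary smooth and proper category to move these classes into degree $0$.

### 4.1. An auxiliary category

Let $Q$ be the graded path algebra of the cyclic quiver
$$1\xrightarrow{\ c\ }2\xrightarrow{\ a\ }3\xrightarrow{\ b\ }1$$
with relations $ac=0=cb$. Here $a$ has cohomological degree $-1$, and $b,c$ have degree $0$. In this section $e_1,e_2,e_3$ are the vertex idempotents and $L_1,L_2,L_3$ are the simple modules. Let $\Lambda$ be the same algebra placed in degree $0$, and let $\bar\Lambda=k^3$ be its semisimple quotient.

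Up to shift, the syzygies of $L_3,L_1,L_2$ are $L_1,L_2,Qe_3$. So both algebras have finite global dimension, and their minimal bimodule resolutions are finite. Hence $\mathcal D=\operatorname{Perf}(\Lambda\otimes Q)$ is smooth and proper. An arrow ends at every vertex, so no simple $\Lambda$-module is injective.

**Lemma 4.2.** *The object $\Lambda\to\bar\Lambda$ generates the category of arrows in $\operatorname{Perf}(\Lambda)$ as a thick subcategory.*

*Proof.* It suffices to show that its right orthogonal among all arrows $U\to U'$ in $D(\Lambda)$ is zero. Put $U''=\operatorname{Hom}_\Lambda(\bar\Lambda,U')$. This is a complex of $\bar\Lambda$-modules, so it is a sum of shifts of simple modules.

Orthogonality says that the $\Lambda$-linear map $U\oplus U''\to U'$ is an equivalence. Thus $U''$ is a summand of $U'$, and $\operatorname{Hom}_\Lambda(\bar\Lambda,U')\to U'$ is injective on cohomology.

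By naturality, this injectivity also holds for each summand of $U'$. For a simple module $L$ it says that $\operatorname{Ext}^{>0}_\Lambda(\bar\Lambda,L)=0$, that is, that $L$ is injective. There is no such $L$, so $U''=0$. Since $\Lambda\in\langle\bar\Lambda\rangle$, we get $U'=0$, and then $U=0$. ∎

Define a fully faithful functor $\iota:\operatorname{Perf}(\Lambda)\to\mathcal D$ by $\iota(U)=U\otimes Qe_1$. Its right adjoint is $N\mapsto e_1N$. The module $Qe_1$, with basis $e_1,c$, is isomorphic to the dual of $e_2Q$, which has basis $e_2,c$. So the left adjoint of $\iota$ is $N\mapsto e_2N$.

Put $F(N)=\iota(e_1N)$. Multiplication by $ba$ is a natural map $e_2N\to e_1N[-1]$. Its adjoint is a natural transformation $\theta:\mathrm{id}\to F[-1]$.

**Lemma 4.3.** *There is a generator $X$ of $\mathcal D$ for which $\theta:\operatorname{End}(X)\to\operatorname{Hom}(X,FX)[-1]$ is surjective on cohomology.*

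*Proof.* Send an arrow $u:U\to U'$ in $\operatorname{Perf}(\Lambda)$ to the module $j(u)$ with
$$e_2j(u)=U,\qquad e_3j(u)=e_1j(u)=U'[1],\qquad a=u,\quad b=\mathrm{id},\quad c=0.$$
This defines an exact functor. Put $X=j(\Lambda\to\bar\Lambda)\oplus(\Lambda\otimes L_3)$.

By Lemma 4.2, $\langle X\rangle$ contains $j(\Lambda\to0)=\Lambda\otimes L_2$. It also contains $j(0\to\Lambda)$, which up to shift is an extension of $\Lambda\otimes L_3$ by $\Lambda\otimes L_1$. So it contains every $\Lambda\otimes L_i$, and $X$ generates.

By adjunction,
$$\operatorname{Hom}(X,FX)[-1]=\operatorname{Hom}_\Lambda(\Lambda,\bar\Lambda)=\bar\Lambda,$$
and $\theta_X$ corresponds to $1\in\bar\Lambda$. Right multiplication by the three idempotents of $\Lambda$ gives endomorphisms of $j(\Lambda\to\bar\Lambda)$. Their images under $\theta$ span $\bar\Lambda$. ∎

### 4.2. Removing the origin from one component

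*Proof of Theorem 4.1.* Let $\operatorname{Perf}_0$ denote perfect complexes supported at the origin. Define $\mathcal A$ as the idempotent completed Verdier quotient
$$\mathcal A=\frac{\mathcal D\otimes\operatorname{Perf}(\mathbb A^2/G)}{\iota\operatorname{Perf}(\Lambda)\otimes\operatorname{Perf}_0(\mathbb A^2/G)}.$$
The functors $\iota$ and $N\mapsto e_1N$ descend to the quotients. They exhibit $\operatorname{Perf}(\Lambda)\otimes\operatorname{Perf}(B\mathbb G_a)$ as a retract of $\mathcal A$. Since $k$ is a retract of the algebra $\Lambda$, this proves (3).

The category $\mathcal A\otimes_{\operatorname{Perf}(BG)}k$ is the same quotient formed without $G$. Put
$$O=k[x,y],\qquad E=\operatorname{End}(X),\qquad \Phi=\operatorname{Hom}(X,FX),$$
and let $R$ be the endomorphism algebra of $X\otimes O$ in this quotient. Thus $R$ is the derived localization of $E\otimes O$ which kills the single perfect module $\iota(\Lambda)\otimes k_0$, where $k_0$ is the residue field at the origin. In particular $R\otimes_{E\otimes O}R\simeq R$.

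The algebra $E\otimes O$ is smooth and is compact over $O$. By the proof of Proposition 1.3 for the trivial group, it is homotopically finitely presented. The space of algebra maps $R\to B$ is the union of those components of the space of maps $E\otimes O\to B$ along which the given perfect module becomes zero. This condition commutes with filtered colimits in $B$, which proves (1).

Let $H=H^2_0(\mathbb A^2,\mathcal O)$, and let $\delta:H[-2]\to O$ be the natural map from local cohomology. The colocalization onto the subcategory that we have killed is the tensor product of $F$ with local cohomology. So there is a triangle of $E\otimes O$-bimodules
$$E\otimes O\longrightarrow R\longrightarrow\Phi[-1]\otimes H\longrightarrow(E\otimes O)[1],$$
whose last map is the tensor product of the counit $\Phi\to E$ with $\delta$. Since $\delta$ vanishes on cohomology, we get an equivariant exact sequence
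$$0\to H^*(E)\otimes O\to H^*(R)\to H^*(\Phi[-1])\otimes H\to0.\tag{4.1}$$
Hence $H^*(R)$ is bounded. Each irreducible representation of $G$ occurs once in $O$ and once in $H$, so it occurs finitely many times in $H^*(R)$. The category $\mathcal A$ is generated by the twists of $X\otimes O$ by finite-dimensional representations, so it is proper.

It remains to prove finiteness over $HH^0(R)$. An element $v\in H$ gives a map $O\to H$, whose composite with $\delta[2]$ lies in $\operatorname{Ext}^2_O(O,O)=0$. So the bimodule map
$$\theta\otimes v:E\otimes O\to\Phi[-1]\otimes H$$
lifts to $R$. Because $R\otimes_{E\otimes O}R\simeq R$, the lift extends to a map of $R$-bimodules $R\to R$. This is a class $z_v\in HH^0(R)$.

For $h\in H^*(E)$, the image of $z_vh$ in the right-hand term of (4.1) is $\pm\theta(h)\otimes v$. By Lemma 4.3 these elements span that term. The ring $O$ also maps to $HH^0(R)$. Therefore the finite-dimensional space $H^*(E)$ generates $H^*(R)$ over $HH^0(R)$, which proves (2). ∎
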